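\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ass}[1]{\stackrel{#1}{\longleftrightarrow}}

\begin{document}

\title{Non-local Hamiltonian structures and the Lenard-Magri scheme
without Dirac structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

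\begin{abstract}
\noindent
We give a short proof of the theorem of De Sole and Kac on the Lenard-Magri scheme
for a compatible pair of non-local Hamiltonian structures.
It rests on one identity for Lie derivatives and two elementary lemmas on differential operators.
The same identity, together with partial fractions, gives their theorem
that the operators $(HK^{-1})^nK$ form a compatible family.
We also show that an intermediate statement of the original proof is false;
the present argument does not need it.
\end{abstract}

\section{Introduction}

The Lenard-Magri scheme \cite{Mag78} constructs conservation laws
from two compatible Hamiltonian structures $H$ and $K$.
One solves recursively
\begin{equation}\label{eq:intro}
H\xi_{n-1}=P_n=K\xi_n\,,
\end{equation}
and then has to prove that each $\xi_n$ is a variational derivative.
For many equations, such as the non-linear Schr\"odinger equation,
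the structures are non-local: they are ratios $H=AB^{-1}$, $K=CD^{-1}$
of matrix differential operators.
The relation $H\xi=P$ then means that $\xi=BF$ and $P=AF$ for some $F$,
so that $P$ is determined by $\xi$ only modulo $A(\Ker B)$.

De Sole and Kac \cite{DSK12} laid the foundations for this setting.
Their main theorem \cite[Thm.7.7]{DSK12} says that a finite solution of \eqref{eq:intro}
in variational derivatives extends to an infinite one,
if $K$ is invertible and two orthogonality conditions hold.
Their proof attaches Dirac structures to minimal fractional decompositions of $H$ and $K$,
and derives a compatibility of these Dirac structures by a long computation.
The journal version \cite{DSK13} takes the same route.

We prove this theorem (Theorem \ref{thm:LM}) using neither Dirac structures
nor minimal decompositions.
The starting point is Proposition \ref{prop:lie}:
the Jacobi identity for $H=AB^{-1}$ is equivalent to
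\begin{equation}\label{eq:intro2}
L_PH=-H\,(D_\xi-D_\xi^*)\,H
\quad\text{ whenever }\quad \xi=BF,\ P=AF\,,
\end{equation}
where $L_P$ is the Lie derivative and $D_\xi$ is the Frechet derivative.
Suppose that $\xi_n$ is closed, i.e.\ $D_{\xi_n}=D_{\xi_n}^*$.
If \eqref{eq:intro2} can be applied to $H$, $K$ and $H+K$, it gives
$$
L_{P_{n+1}}K=-L_{P_n}H\,.
$$
The right hand side vanishes when $\xi_{n-1}$ is closed,
and the vanishing of the left hand side says that $\xi_{n+1}$ is closed.
The difficulty is that $\xi_n$ must be lifted to a common denominator of $H$ and $K$,
and that this may change $P_{n+1}$.
We show that the orthogonality condition on $B$ provides such a lift,
and that the change is a combination of $P_n$'s already known to preserve $K$
(Proposition \ref{prop:step}).

This difficulty is real.
In \cite[Thm.6.19(b)]{DSK12} the closedness of $\xi_{n+1}$ is asserted
without any orthogonality condition,
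and Section \ref{sec:example} gives a counterexample with two components.
So the argument below also closes a gap in the original proof.

Identity \eqref{eq:intro2} gives a short proof of the other principal result of \cite{DSK12} as well,
namely that the operators $(HK^{-1})^nK$ are compatible Hamiltonian structures
(Theorem \ref{thm:family}).
This was stated in \cite{Mag80}, and partly proved in \cite{FF81} by passing to inverses.
The proof in \cite[Thm.5.1]{DSK12} follows an idea of \cite{TT11}
and needs a direct verification of the Jacobi identity for $HK^{-1}H$.
We also pass to inverses, but of the generic members of the pencil $H-aK$,
and then use partial fractions.

Several ingredients are not new.
For local operators, \eqref{eq:intro2} and arguments of the above kind are classical,
see \cite{FF81,Dor93,Olv93}.
Proposition \ref{prop:lie} is an operator form of \cite[Prop.6.8, 6.10]{DSK12};
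we prove it from the definition.
The closest approach without Dirac structures is that of Wang \cite{Wan09},
who uses Lie derivatives for a weakly non-local Hamiltonian-symplectic pair,
assuming that the vector fields in the non-local part are symmetries.
Carpentier \cite{Car17} studies scalar rational recursion operators
by identities similar to \eqref{eq:intro2},
and observes that a hereditary operator need not generate commuting flows;
see \cite{CMW18} for difference operators.
Lemma \ref{lem:interp} is the usual Wronskian argument,
Lemma \ref{lem:lenard} is Lenard's,
and Lemma \ref{lem:inverse} is the familiar linearity of the symplectic condition.

We quote only the Ore property of differential operators and the exactness of the variational complex,
both stated in Section \ref{sec:notation}.
The base field $\mb F$ has characteristic zero.

\section{Rational pseudodifferential operators}

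\subsection{Algebras of differential functions}\label{sec:notation}

Let $\mc V$ be an \emph{algebra of differential functions} in $u_1,\dots,u_\ell$.
This is a differential algebra containing the differential polynomials in the $u_i$,
to which the partial derivatives $\frac{\partial}{\partial u_i^{(n)}}$ extend as commuting derivations.
One requires that almost all of them kill any given element, and that
$\big[\frac{\partial}{\partial u_i^{(n)}},\partial\big]=\frac{\partial}{\partial u_i^{(n-1)}}$
(zero for $n=0$).
As in \cite{DSK12}, $\mc V$ is a domain.
Its field of fractions $\mc K$ is again an algebra of differential functions.
We let $\mc C\subset\mc K$ be the field of constants;
by the commutation rule, all partial derivatives vanish on $\mc C$.
The image of $f\in\mc V$ in $\mc V/\partial\mc V$ is $\tint f$,
and $\perp$ refers to the pairing $\tint\xi\cdot P$ on $\mc V^\ell$.

Let $\mc K(\partial)\subset\mc K((\partial^{-1}))$ be the skewfield generated by $\mc K[\partial]$,
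and let $\mc V(\partial)=\mc K(\partial)\cap\mc V((\partial^{-1}))$.
Matrices over $\mc K(\partial)$ are called \emph{rational},
and ``invertible'' means invertible over $\mc K(\partial)$.
By the Ore property \cite[Sec.3]{CDSK12},
finitely many elements of $\mc K(\partial)$ become differential operators
after right multiplication by a single non-zero $q\in\mc K[\partial]$.
Hence every rational $\ell\times\ell$ matrix has a \emph{fractional decomposition} $H=AB^{-1}$,
with $A,B$ differential and $B$ invertible.

We write $M^*$ for the adjoint of an operator $M$, and $M(\lambda)$ for its symbol,
so that $(MN)(\lambda)=M(\lambda+\partial)N(\lambda)$.
If $M$ is differential and $F$ is a vector of functions, $MF$ is the result of applying $M$ to $F$.
A \emph{column} is an $\ell\times1$ matrix of differential operators over $\mc K$,
and a \emph{row} is a $1\times\ell$ one.
The constant term $X(0)\in\mc K^\ell$ of a column $X$ is the result of applying $X$ to $1$.
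In particular, $(MX)(0)=MX(0)$ for differential $M$.

The \emph{Frechet derivative} $D_F$ of a vector $F$ is the matrix differential operator
with $s$-th column $\sum_n\frac{\partial F}{\partial u_s^{(n)}}\partial^n$.
For a matrix differential operator $M$, the commutation rule gives
\begin{equation}\label{eq:frechet}
D_{MF}=MD_F+D_{M,F}\,,
\end{equation}
where $D_{M,F}$ has $s$-th column $\sum_n\big(\frac{\partial M}{\partial u_s^{(n)}}F\big)\partial^n$.
The order of $D_{M,F}$ is bounded independently of $F$.

For $\xi\in\mc K^\ell$ put $d\xi=D_\xi-D_\xi^*$, and call $\xi$ \emph{closed} if $d\xi=0$.
Variational derivatives $\frac{\delta h}{\delta u}$ are closed.
The algebra $\mc V$ is \emph{normal} if each $\frac{\partial}{\partial u_i^{(m)}}$ maps onto itself
the space of $f\in\mc V$ with $\frac{\partial f}{\partial u_j^{(n)}}=0$
for all $(n,j)>(m,i)$ in lexicographic order.
If $\mc V$ is normal, then every closed $\xi\in\mc V^\ell$ equals $\frac{\delta h}{\delta u}$
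for some $h\in\mc V$ \cite[Thm.3.2]{BDSK09}.

\subsection{Interpolation and division}

\begin{lemma}\label{lem:interp}
Let $W\subset\mc K^\ell$ be a finite dimensional $\mc C$-subspace.
Every $\mc C$-linear map $W\to\mc K$ is the restriction of a row.
\end{lemma}
\begin{proof}
Let $Q_1,\dots,Q_r$ be a basis of $W$.
As $R$ runs over all rows, the tuples $(RQ_1,\dots,RQ_r)$ form a $\mc K$-subspace of $\mc K^r$.
If it is proper, there is a non-zero $c\in\mc K^r$ with $\sum_ac_a\partial^nQ_a=0$ for all $n\geq0$.
Choose $c$ with the fewest non-zero entries, one of them equal to $1$.
Differentiating the $n$-th relation and subtracting the next one,
we see that $\partial c$ satisfies the same relations.
It has fewer non-zero entries, so $\partial c=0$.
The relation for $n=0$ now contradicts the independence of the $Q_a$.
\end{proof}

\begin{lemma}\label{lem:div}
Let $B\in\Mat_{\ell\times\ell}\mc V[\partial]$ be invertible,
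and let $P_0,\dots,P_N\in\mc V^\ell$ satisfy $\{P_0,\dots,P_N\}^\perp\subset B(\mc V^\ell)$.
Let $W$ be the $\mc C$-span of $P_0,\dots,P_N$.
\begin{enumerate}[(a)]
\item If $X$ is a column and $X^*$ vanishes on $W$, then $B^{-1}X$ is a differential operator.
\item The kernel of $B^*$ in $\mc K^\ell$ is contained in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $X=\sum_n\partial^n\circ y_n$ and multiply it on the right by a common denominator of the $y_n$.
We may thus assume that $X$ has coefficients in $\mc V$.
For $f\in\mc V$ we have $\tint P_n\cdot Xf=\tint f\,X^*P_n=0$, hence $Xf\in B(\mc V^\ell)$.

Subtract from $X$ the product of $B$ and the differential part of $B^{-1}X$.
We still have $Xf\in B(\mc K^\ell)$ for all $f\in\mc V$,
and we have to show that $T=B^{-1}X$ is now zero.
Suppose instead that $T=t\partial^{-k}+\cdots$, with $k\geq1$ and $0\neq t\in\mc K^\ell$.
Take $f=\frac12\big(u_1^{(m)}\big)^2$, and $F\in\mc K^\ell$ with $BF=Xf$.
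By \eqref{eq:frechet},
$$
D_F=TD_f+B^{-1}(D_{X,f}-D_{B,F})\,.
$$
The order of the last term is bounded independently of $m$ and $F$.
So, for large $m$, the first column of $D_F$ has leading term $t\,u_1^{(m)}\partial^{m-k}$.
In particular,
$$
\frac{\partial F}{\partial u_1^{(m)}}=0\,,\qquad
\frac{\partial F}{\partial u_1^{(m-k)}}=t\,u_1^{(m)}\,.
$$
For large $m$ we also have $\partial t/\partial u_1^{(m)}=0$.
Since partial derivatives commute, we get $t=0$, a contradiction.

(b) If $Q\notin W$, Lemma \ref{lem:interp} gives a column $X$
such that $X^*$ vanishes on $W$ and $X^*Q=1$.
By (a), $X=BZ$ for a column $Z$.
Then $Z^*B^*Q=1$, so $B^*Q\neq0$.
\end{proof}

\section{Non-local Hamiltonian structures}

\subsection{The Jacobi identity}

We recall the definition from \cite[Sec.4.2]{DSK12}.
For a rational $\ell\times\ell$ matrix $H$, the $\lambda$-brackets with generators are
\begin{align*}
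\{{u_i}_\lambda f\}&=\sum_{s,n}\frac{\partial f}{\partial u_s^{(n)}}(\lambda+\partial)^nH_{si}(\lambda)\,,\\
\{f_\lambda u_k\}&=\sum_{s,n}H_{ks}(\lambda+\partial)(-\lambda-\partial)^n\frac{\partial f}{\partial u_s^{(n)}}\,.
\end{align*}
Put $\nu=\lambda+\mu$. The three terms of the Jacobi identity are
\begin{align*}
J^1_{ijk}&=\{{u_i}_\lambda H_{kj}(\mu)\}\in\mc K((\lambda^{-1}))((\mu^{-1}))\,,\\
J^2_{ijk}&=\{{u_j}_\mu H_{ki}(\lambda)\}\in\mc K((\mu^{-1}))((\lambda^{-1}))\,,\\
J^3_{ijk}&=\{H_{ji}(\lambda)_{\nu}\,u_k\}\in\mc K((\nu^{-1}))((\lambda^{-1}))\,.
\end{align*}
They are compared in the space
$\mc K_{\lambda,\mu}=\mc K[[\lambda^{-1},\mu^{-1},\nu^{-1}]][\lambda,\mu]$.
The homogeneous components of its elements are rational functions of $\lambda,\mu$.
Expanding them in powers of $\lambda/\mu$, $\mu/\lambda$ or $\nu/\lambda$
gives embeddings $\iota_1,\iota_2,\iota_3$ of $\mc K_{\lambda,\mu}$ into the three spaces above.
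These embeddings respect products and the action of the operators $M(\nu+\partial)$,
since in each degree these operations involve only finite sums.

\begin{definition}\label{def:ham}
A skewadjoint $H\in\Mat_{\ell\times\ell}\mc V(\partial)$ is a
\emph{non-local Hamiltonian structure} on $\mc V$ if
\begin{equation}\label{eq:jacobi}
\iota_1^{-1}J^1_{ijk}-\iota_2^{-1}J^2_{ijk}-\iota_3^{-1}J^3_{ijk}=0
\quad\text{ for all } i,j,k\,.
\end{equation}
A collection of such structures is \emph{compatible} if \eqref{eq:jacobi}
holds for all their finite linear combinations.
\end{definition}

The existence of the three preimages will be seen in the proof of Proposition \ref{prop:lie}.
In \cite{DSK12} the same identity is written in the subspace $\mc V_{\lambda,\mu}$ of $\mc K_{\lambda,\mu}$.
Thus a Hamiltonian structure on $\mc V$ is a Hamiltonian structure on $\mc K$
whose coefficients lie in $\mc V$.

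\subsection{The Jacobi identity in terms of Lie derivatives}

For $P\in\mc K^\ell$ let
$\partial_P=\sum_{s,n}(\partial^nP_s)\frac{\partial}{\partial u_s^{(n)}}$.
This derivation commutes with $\partial$, and it acts on operators through their coefficients.
The \emph{Lie derivative}
$$
L_PH=\partial_P(H)-D_PH-HD_P^*
$$
is $\mc C$-linear in $P$ and in $H$.
We call $P$ a \emph{symmetry} of $H$ if $L_PH=0$.

\begin{proposition}\label{prop:lie}
Let $H=AB^{-1}$ be any fractional decomposition of a skewadjoint rational matrix.
Then $H$ is a Hamiltonian structure on $\mc K$ if and only if
\begin{equation}\label{eq:lie}
L_{AF}H=-H\,d(BF)\,H
\quad\text{ for all } F\in\mc K^\ell\,.
\end{equation}
\end{proposition}
\begin{proof}
Put $\Delta_F=D_{A,F}-HD_{B,F}$.
By \eqref{eq:frechet}, $\Delta_F=D_{AF}-HD_{BF}$, so that
\begin{equation}\label{eq:Phi}
\Phi(F):=\partial_{AF}(H)-\Delta_FH-H\Delta_F^*=L_{AF}H+H\,d(BF)\,H\,.
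\end{equation}
By the definition of $\Delta_F$, each coefficient of each entry of $\Phi(F)$
has the form $\varphi F$, for a row $\varphi$ independent of $F$.
A non-zero row cannot kill all the vectors $u_1^{(m)}e_i$, where $e_i$ is the standard basis.
So \eqref{eq:lie} says that all these rows $\varphi$ vanish.

The definition of $\Phi(F)$ also makes sense for $F\in\mc K((\lambda^{-1}))^\ell$,
with $\lambda+\partial$ as the derivation on $\mc K((\lambda^{-1}))$.
Its coefficients are then $\varphi(\lambda+\partial)F$, with the same rows $\varphi$.
For $F=B^{-1}(\lambda)e_i$ they equal $(\varphi B^{-1})(\lambda)e_i$.
Hence \eqref{eq:lie} holds if and only if $\Phi(B^{-1}(\lambda)e_i)=0$ for all $i$.

Fix $i$ and let $F=B^{-1}(\lambda)e_i$.
To finish, we show that the symbol of $\Phi(F)_{kj}$, in the variable $\mu$,
is the image under $\iota_1$ of the left hand side of \eqref{eq:jacobi}.
Write $D_{A,F}=\sum_na_n\partial^n$ and $D_{B,F}=\sum_nb_n\partial^n$.
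These are finite sums with coefficients in $\Mat_{\ell\times\ell}\mc K((\lambda^{-1}))$.
Let $\Gamma_n$ be the matrix with $(k,s)$-entry $\partial H_{ki}(\lambda)/\partial u_s^{(n)}$.
Apply \eqref{eq:frechet}, for each power of $\lambda$, to the identities
$A(\lambda+\partial)F=H(\lambda)e_i$ and $B(\lambda+\partial)F=e_i$.
Taking symbols in a variable $z$, we get, over $\mc K[z]((\lambda^{-1}))$,
$$
\sum_n\Gamma_nz^n=A(\lambda+z+\partial)D_F(z)+\sum_na_nz^n\,,\qquad
0=B(\lambda+z+\partial)D_F(z)+\sum_nb_nz^n\,.
$$
Since $A=HB$, it follows that
\begin{equation}\label{eq:Gamma}
\sum_n\Gamma_nz^n=\sum_n\big(a_n-H(\lambda+z+\partial)b_n\big)z^n\,.
\end{equation}

By definition, $J^2_{ijk}$ is the $(k,j)$-entry of $\sum_n\Gamma_n(\mu+\partial)^nH(\mu)$.
Replace $z$ in \eqref{eq:Gamma} by $\mu+\partial$ acting on $H(\mu)$.
This gives $J^2_{ijk}=\iota_2(T_2)_{kj}$, where
$$
T_2=\sum_n\Big(a_n(\mu+\partial)^nH(\mu)
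-H(\nu+\partial)\big(b_n(\mu+\partial)^nH(\mu)\big)\Big)\,.
$$
Similarly, $J^3_{ijk}$ is the $(k,j)$-entry of $H(\nu+\partial)\sum_n(-\nu-\partial)^n\Gamma_n^{\mathsf T}$.
Transpose \eqref{eq:Gamma} and replace $z$ by $-\nu-\partial$ acting on the whole coefficient.
Then $\lambda+z+\partial$, in which $\partial$ acts on $b_n$,
becomes $-\mu-\partial$ with $\partial$ acting on the coefficients of $H$.
This turns $H$ into $H^*(\mu)=-H(\mu)$.
Hence $J^3_{ijk}=\iota_3(T_3)_{kj}$, where
$$
T_3=H(\nu+\partial)\sum_n(-\nu-\partial)^n\big(a_n^{\mathsf T}+b_n^{\mathsf T}H(\mu)\big)\,.
$$

Both $T_2$ and $T_3$ have entries in $\mc K_{\lambda,\mu}$.
By the rule for the symbol of a product, $\iota_1T_2$ is the symbol of $\Delta_FH$,
and $\iota_1T_3$ is the symbol of $H\Delta_F^*=H(D_{A,F}^*+D_{B,F}^*H)$.
Finally, $J^1_{ijk}$ is the symbol of $\partial_{AF}(H)_{kj}$,
because $A(\lambda+\partial)F=H(\lambda)e_i$.
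It lies in the image of $\iota_1$,
being obtained from $J^2_{jik}$ by exchanging $\lambda$ and $\mu$.
Comparing with \eqref{eq:Phi} proves the claim.
\end{proof}

\begin{corollary}\label{cor:column}
Let $H$ be a Hamiltonian structure on $\mc K$,
and let $X$ be a column such that $HX$ is a differential operator.
If $X(0)$ is closed, then $(HX)(0)$ is a symmetry of $H$.
\end{corollary}
\begin{proof}
Assume $X\neq0$, and let $H=AB^{-1}$.
The columns of $B$ are a basis of the right vector space $\mc K(\partial)^\ell$,
and one of them, say the $j$-th, can be exchanged for $X$.
The resulting matrix $\tilde B$ is invertible, and $\tilde A=H\tilde B$ is differential.
Apply \eqref{eq:lie} to $H=\tilde A\tilde B^{-1}$ and $F=e_j$.
\end{proof}

\section{Families of compatible non-local Hamiltonian structures}

\begin{theorem}[{\cite[Thm.5.1]{DSK12}}]\label{thm:family}
Let $H,K$ be compatible non-local Hamiltonian structures on $\mc V$,
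with $K$ invertible in $\Mat_{\ell\times\ell}\mc V(\partial)$.
Then the operators $(HK^{-1})^nK$, $n\geq0$,
are compatible non-local Hamiltonian structures on $\mc V$.
\end{theorem}

The proof uses the following consequence of Proposition \ref{prop:lie}.

\begin{lemma}\label{lem:inverse}
Let $H_1,\dots,H_n$ be invertible Hamiltonian structures on $\mc K$, and let $c_i\in\mb F$.
If $\sum_ic_iH_i^{-1}$ is invertible, then its inverse is a Hamiltonian structure on $\mc K$.
\end{lemma}
\begin{proof}
Choose $0\neq q\in\mc K[\partial]$ such that all $H_i^{-1}q$ are differential.
Let $S$ be any invertible skewadjoint matrix for which $Sq$ is differential.
Write \eqref{eq:lie} for $S^{-1}=q(Sq)^{-1}$, and multiply it by $S$ on both sides.
We find that $S^{-1}$ is Hamiltonian if and only if
$$
\partial_{qF}(S)+SD_{qF}+D_{qF}^*S=d\big((Sq)F\big)
\quad\text{ for all } F\in\mc K^\ell\,.
$$
This condition is linear in $S$.
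\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Let $R=HK^{-1}$.
The operators $R^nK$ are skewadjoint and have coefficients in $\mc V$.
So it suffices to prove \eqref{eq:jacobi} for $p(R)K$,
where $p\in\mb F[z]$ is monic of degree $n\geq1$.

Eigenvectors of $R$ in $\mc K(\partial)^\ell$ with distinct eigenvalues in $\mb F$
are linearly independent.
Hence $R-a$ is invertible for all but at most $\ell$ values $a\in\mb F$.
Let $p=\prod_i(z-a_i)$, where the $a_i\in\mb F$ are distinct and avoid these values.
Write $1/p=\sum_ic_i/(z-a_i)$. Then
$$
\big(p(R)K\big)^{-1}=\sum_ic_iK^{-1}(R-a_i)^{-1}=\sum_ic_i(H-a_iK)^{-1}\,,
$$
so $p(R)K$ satisfies \eqref{eq:jacobi} by Lemma \ref{lem:inverse}.
Such polynomials $p$ are Zariski dense among the monic ones of degree $n$,
since $\mb F$ is infinite and the elementary symmetric functions are algebraically independent.
The left hand side of \eqref{eq:jacobi} for $p(R)K$ is a polynomial in the coefficients of $p$.
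Therefore it vanishes for all $p$.
\end{proof}

\section{The Lenard-Magri scheme of integrability}

\subsection{Applicability of the scheme}

Let $H,K$ be compatible non-local Hamiltonian structures on $\mc V$.
Fix fractional decompositions $H=AB^{-1}$ and $K=CD^{-1}$,
with $A,B,C,D\in\Mat_{\ell\times\ell}\mc V[\partial]$, not necessarily minimal.
Write $\xi\ass{H}P$, or $P\ass{H}\xi$, if $\xi=BF$ and $P=AF$ for some $F\in\mc V^\ell$,
and likewise for $K$.
A \emph{chain} ending at $\xi_M$ is a sequence in $\mc V^\ell$ of the form
$$
\xi_{-1}\ass{H}P_0\ass{K}\xi_0\ass{H}P_1\ass{K}\cdots\ass{H}P_M\ass{K}\xi_M\,.
$$

\begin{theorem}\label{thm:LM}
Assume that $K$ is invertible.
Consider a chain ending at $\xi_N$, $N\geq0$, in which $\xi_{-1},\dots,\xi_N$ are closed and
\begin{equation}\label{eq:orth}
\{\xi_0,\dots,\xi_N\}^\perp\subset\im C\,,\qquad
\{P_0,\dots,P_N\}^\perp\subset\im B\,,
\end{equation}
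the images being taken on $\mc V^\ell$. Then:
\begin{enumerate}[(a)]
\item The chain can be continued indefinitely.
\item In every continuation all the $\xi_n$ are closed.
\item If $\mc V$ is normal, then $\xi_n=\frac{\delta h_n}{\delta u}$ with $h_n\in\mc V$, for all $n$.
\end{enumerate}
\end{theorem}

Theorem 7.7 of \cite{DSK12} is the case where $\mc V$ is normal,
the decompositions are minimal, $\xi_{-1}=0$,
and $\xi_n=\frac{\delta h_n}{\delta u}$ for $0\leq n\leq N$.
Indeed, the relations in the infinite chain say precisely that all the $\tint h_n$
are Hamiltonian functionals, and all the $P_n$ are Hamiltonian vector fields,
for both structures, and that they are associated as the scheme requires.

\begin{lemma}\label{lem:lenard}
In a chain ending at $\xi_M$ we have $\tint\xi_m\cdot P_n=0$ for $0\leq m,n\leq M$.
If $\xi_M\ass{H}P_{M+1}$, this holds for $n=M+1$ too.
\end{lemma}
\begin{proof}
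Skewadjointness of $H$ means that $A^*B=-B^*A$.
Hence $\tint\xi\cdot Q=-\tint\eta\cdot P$ whenever $\xi\ass{H}P$ and $\eta\ass{H}Q$.
The same holds for $K$.
For $c_{m,n}=\tint\xi_m\cdot P_n$ we get $c_{m,n}=-c_{n,m}$ if $0\leq m,n\leq M$,
and $c_{m,n}=-c_{n-1,m+1}$ if $0\leq m<n$ and $P_n$ is defined.
So $c_{m,m}=c_{m,m+1}=0$, and $c_{m,n}=c_{m+1,n-1}$ for $n\geq m+2$.
Induction on $n-m$ completes the proof.
\end{proof}

The next result is the key step.

\begin{proposition}\label{prop:step}
Let $P_0,\dots,P_N\in\mc V^\ell$ be symmetries of $K$ such that $\{P_0,\dots,P_N\}^\perp\subset\im B$.
Let $\xi=BF=DG$, with $F,G\in\mc V^\ell$, be closed and orthogonal to $P_0,\dots,P_N$.
If $CG$ is a symmetry of $H$, then $AF$ is a symmetry of $K$.
\end{proposition}
\begin{proof}
Let $W$ be the $\mc C$-span of $P_0,\dots,P_N$.
We first lift $\xi$ to a column which is divisible on the left by both $D$ and $B$.
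For $Q\in W$ we have $G\cdot D^*Q\equiv\xi\cdot Q\equiv0$ modulo $\partial\mc K$.
Choose antiderivatives on a basis of $D^*W$.
By Lemma \ref{lem:interp}, there is then a row $R$ with
$\partial(Rw)=G\cdot w$ for all $w\in D^*W$.
Define the columns
$$
Y=G+R^*\circ\partial\,,\qquad X=DY\,.
$$
Then $Y(0)=G$ and $X(0)=\xi$.
Moreover, $X^*=(G^{\mathsf T}-\partial\circ R)D^*$ vanishes on $W$.
By Lemma \ref{lem:div}(a), $X=BZ$ for a column $Z$.

Both $HX=AZ$ and $KX=CY$ are therefore differential.
Their constant terms are $P'=AZ(0)$ and $P=CG$.
Corollary \ref{cor:column}, applied to $H$, $K$ and $H+K$, gives
$$
L_{P'}H=0\,,\qquad L_PK=0\,,\qquad L_{P'+P}(H+K)=0\,.
$$
Hence $L_{P'}K=-L_PH$, which is zero by assumption.

It remains to compare $P'$ with $AF$.
Since $BZ(0)=\xi=BF$, we have
$$
B^*(AF-P')=-A^*B\big(F-Z(0)\big)=0\,.
$$
By Lemma \ref{lem:div}(b), $AF-P'$ lies in $W$, which consists of symmetries of $K$.
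\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LM}]
Suppose that the chain has been continued up to $\xi_M$, where $M\geq N$.

(a) By Lemma \ref{lem:lenard} and \eqref{eq:orth}, $\xi_M=BF$ for some $F\in\mc V^\ell$.
Put $P_{M+1}=AF$.
For the same reasons, $P_{M+1}=CG'$ for some $G'\in\mc V^\ell$.
Put $\xi_{M+1}=DG'$.

(b) Every continuation by one step has the form just described.
Assume by induction that $\xi_{-1},\dots,\xi_M$ are closed.
By \eqref{eq:lie}, $P_0,\dots,P_M$ are symmetries of both $H$ and $K$.
By Lemma \ref{lem:lenard}, $\xi_M$ is orthogonal to $P_0,\dots,P_N$.
So Proposition \ref{prop:step} applies with $\xi=\xi_M$ and $CG=P_M$,
and it gives $L_{P_{M+1}}K=0$.
Using \eqref{eq:lie} for $K$, we get $K\,d\xi_{M+1}\,K=0$.
As $K$ is invertible, $\xi_{M+1}$ is closed.

(c) This follows from (b) and the exactness statement in Section \ref{sec:notation}.
\end{proof}

\subsection{Example: a chain which is not closed}\label{sec:example}

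We show that part (b) fails without \eqref{eq:orth}.
Let $\mc V$ be the algebra of differential polynomials in $u,v$, and let
$$
H=\begin{pmatrix}0&u\partial^{-1}\\ \partial^{-1}\circ u&0\end{pmatrix},\qquad
K=\begin{pmatrix}0&\partial^{-1}\\ \partial^{-1}&0\end{pmatrix}.
$$
Put $w=\alpha u+\beta$. The $\lambda$-brackets of $\alpha H+\beta K$ are
$$
\{u_\lambda u\}=\{v_\lambda v\}=0\,,\qquad
\{v_\lambda u\}=w\lambda^{-1}\,,\qquad
\{u_\lambda v\}=(\lambda+\partial)^{-1}w\,.
$$
The terms of \eqref{eq:jacobi} vanish unless the triple contains exactly one $u$.
With $g=\alpha(\nu+\partial)^{-1}w$, the remaining values of $(J^1,J^2,J^3)$ are
$$
\begin{array}{ll}
(\alpha w\lambda^{-1}\mu^{-1},\ \alpha w\lambda^{-1}\mu^{-1},\ 0)&\text{ for }(v,v,u)\,,\\[2pt]
(\lambda^{-1}g,\ 0,\ \lambda^{-1}g)&\text{ for }(v,u,v)\,,\\[2pt]
(0,\ \mu^{-1}g,\ -\mu^{-1}g)&\text{ for }(u,v,v)\,.
\end{array}
$$
So $H$ and $K$ are compatible Hamiltonian structures, and $K$ is invertible.
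They have the fractional decompositions
$$
A=\begin{pmatrix}u&0\\0&u^2\end{pmatrix},\quad
B=\begin{pmatrix}0&u\partial+2u'\\ \partial&0\end{pmatrix},\quad
C=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
D=\begin{pmatrix}0&\partial\\ \partial&0\end{pmatrix}.
$$
These are minimal, since $A$ and $C$ have zero kernel in every differential field extension.
As $Be_1=0$ and $Ae_1=ue_1$, we have the chain
$$
0\ass{H}0\ass{K}0\ass{H}\begin{pmatrix}u\\0\end{pmatrix}\ass{K}\begin{pmatrix}0\\u'\end{pmatrix}.
$$
Here $\xi_{-1}=\xi_0=0$ are closed, but $d\xi_1=K^{-1}\neq0$.

\begin{remark}
This contradicts \cite[Thm.6.19(b)]{DSK12}, with $F_0=F_1=0$ and $F_2=\xi_1$ in the notation there.
Hence it also contradicts the compatibility of Dirac structures \cite[Thm.6.16]{DSK12},
from which that statement is deduced.
In the last step of the proof of the latter theorem,
non-local expressions evaluated at $BX$ and at $DX'$ are identified when $BX=DX'$,
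although their values depend on $X$ and $X'$.
In the example, $ue_1\in A(\Ker B)$ is not a symmetry of $K$.
Under the hypotheses of Theorem \ref{thm:LM}, this is ruled out by Lemma \ref{lem:div}(b).
\end{remark}

\end{document}
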